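\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sheaf}[1]{\mathcal #1}
\newcommand{\set}[1]{\mathbf #1}
\newcommand{\vac}{\left|0\right\rangle}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\qed}{\hfill$\square$}

\title{Hecke correspondences, residues and the characteristic classes of the Quot schemes of points on an arbitrary surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a vector bundle of any rank $r$ on any smooth quasi-projective complex surface, and let $Q_n$ be the Quot scheme of its quotients of length $n$.

We prove a closed formula for every multiplicative characteristic class of the virtual tangent bundles and the tautological bundles of the $Q_n$ in a Fock space basis of their cohomology. The terms of length $s$ in the logarithm of the generating series are explicit residues in at most $s+2$ variables, whatever the rank and the number of points. Nieper-Wißkirchen's theorem on the Hilbert schemes of the total space of $\sheaf O_{\set P^1}(-2)$ is the case of the trivial line bundle on that surface.

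We also obtain the multiplicative classes of the moduli spaces of framed sheaves on the plane, and a formula for Hecke operators applied to the multiplicative classes of moduli spaces of stable sheaves.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

Let $X$ be a smooth quasi-projective complex surface with canonical class $K$ and Euler class $e$. The rational cohomology groups of its Hilbert schemes of points $X^{[n]}$ together form a Fock space (\cite{grojnowski}, \cite{nakajima}). S.~Boissière and M.~Nieper-Wißkirchen (\cite{boissiere}, \cite{universal}) showed that a multiplicative class $\phi$ of the tangent bundles is an exponential in this space,
\begin{equation}\label{universal}
\sum_{n\ge0}\phi(X^{[n]})=\exp\Big(\sum_\lambda q_\lambda\big(a^\lambda_\phi+b^\lambda_\phi K+c^\lambda_\phi e+d^\lambda_\phi K^2\big)\Big)\vac,
\end{equation}
and they computed the $a^{(k)}_\phi$. In~\cite{source}, Nieper-Wißkirchen found the $a^{(k,l)}_\phi$, which completes the formula for the total space of $\sheaf O_{\set P^1}(-2)$. In~\cite{noncompact} he added the $b^{(k)}_\phi$, which completes it for all non-compact simply-connected surfaces. Further values are collected in~\cite{generating}. Recently, W.-P.~Li and Z.~Shi (\cite{lishi}) and S.~Mozgovoy (\cite{qzeta}) have described the Chern character operators of tautological bundles on $X^{[n]}$ without assuming $K=0$.

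All of this concerns sheaves of rank one. In the present article we remove the restriction on the rank together with the restriction on the surface. The Hilbert scheme is replaced by the Quot scheme of finite quotients of an arbitrary vector bundle $V$, which is singular in general. We determine its multiplicative classes completely, in all cohomological degrees.

The cohomology of these Quot schemes has been computed by S.~Jindal, A.~Kaushik, S.~Monavari, A.~T.~Ricolfi and S.~Schlegel Mejia (\cite{purity}) by means of mixed Hodge modules. To write down individual classes we need an explicit Fock space basis, and we construct one from Hecke correspondences. For curves, a basis of this kind is due to A.~Marian and A.~Neguț (\cite{curves}).

Several of our tools are borrowed. The flag correspondences, and the residue in $k$ variables that describes the removal of $k$ points, go back to Neguț (\cite{negut}; see also \cite{mauliknegut} and \cite{mmsv}). The recursion for the tangent bundle is that of~\cite{egl}. Checking a basis stalk by stalk over the symmetric product follows~\cite{douady}. The step that leads to a closed formula is Lemma~1, which reduces the $k$ variables to at most three. Its proof uses Wiener--Hopf factorisation as in~\cite{baxter}, and a formal analogue of the integral equation of~\cite{ns}.

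\subsection{The Theorem}

\paragraph{The setting.}
Let $V$ be a vector bundle of rank $r\ge1$ on $X$. Let $Q_n$ be the Quot scheme of its zero-dimensional quotients of length $n$, with universal sequence
\[
0\to\sheaf E_n\to V\to\sheaf Q_n\to0
\]
on $Q_n\times X$. We write $\chi(-,-)$ for the $K$-theory class of $R\pr_*R\sheaf Hom(-,-)$, where $\pr$ is the projection along $X$. For a second vector bundle $W$ on $X$, put
\[
\sheaf T_n:=\chi(V,\sheaf Q_n)+\chi(\sheaf Q_n,V)-\chi(\sheaf Q_n,\sheaf Q_n),
\qquad W^{[n]}:=\pr_*(W\otimes\sheaf Q_n).
\]
For projective $X$ we have $\sheaf T_n=\chi(V,V)-\chi(\sheaf E_n,\sheaf E_n)$. For $V=\sheaf O_X$ the class $\sheaf T_n$ is the tangent bundle of $X^{[n]}$ (\cite{egl}). The other usual virtual tangent bundle of $Q_n$ (\cite{op}) is
\[
\chi(\sheaf E_n,\sheaf Q_n)=\sheaf T_n-\big((V^\vee\otimes\omega_X)^{[n]}\big)^\vee,
\]
so the theorem below covers it as well.

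\paragraph{The Fock space.}
Every integer $j\ge1$ is written as
\[
j=rk-m,\qquad k\ge1,\quad 0\le m<r,
\]
and likewise $j_i=rk_i-m_i$ and $j'=rk'-m'$. Let $\set F$ be the free graded-commutative algebra, with unit $\vac$, on symbols $q_j(\alpha)$ that are linear in $\alpha\in H^*(X,\set Q)$. The symbol $q_j(\alpha)$ has degree $\deg\alpha+2j-2$ and weight $k$. For $\bj=(j_1,\dots,j_s)$ we put
\[
q_\bj(\alpha):=(q_{j_1}\cdots q_{j_s})(\delta^s_!\alpha),
\]
where $\delta^s\colon X\to X^s$ is the diagonal and $q_{j_i}$ is applied to the $i$-th Künneth factor.

In Section~3 we construct a canonical isomorphism $\bigoplus_nH^*(Q_n,\set Q)\cong\set F$. For $V=\sheaf O_X$ it is the isomorphism of Grojnowski and Nakajima. We use it to identify the two spaces.

\paragraph{Three series.}
Let $\phi$ and $\psi$ be multiplicative classes over a $\set Q$-algebra $A$, given by power series $f,\tilde f\in1+zA[[z]]$. Let $\gamma_a$ and $\tilde\gamma_b$ be the Chern roots of $V$ and $W$. We define the following elements of $H^*(X,A)((z))$:
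\begin{gather*}
G(z):=\frac z{f(z)\,f(-z-K)},\qquad
Y(z):=\frac{\prod_b\tilde f(z+\tilde\gamma_b)}{\prod_aG(z-\gamma_a)},\\
B(z):=\Big(\frac{d^2}{dz^2}-\frac K2\,\frac{d^3}{dz^3}+\frac{2K^2-e}{12}\,\frac{d^4}{dz^4}\Big)\log G(z).
\end{gather*}
We also put $F_2:=[z^2]\,f(z)f(-z)$, which equals $(\log f)''(0)$.

\paragraph{A residue functional.}
The symbol $\res$ takes the residue in all variables present. A function of a difference is always expanded in non-negative powers of the later variable, the order here being $z,w,v$. We write $z^{(a)}$ for $a$ copies of $z$. For a symmetric Laurent series $P(z_1,\dots,z_k)$ define
\begin{align*}
R_k(P):={}&\frac1k\res P(z^{(k)})+e\,\frac{k^3-k}{24}\res\frac{\partial^2P}{\partial z_1\partial z_2}(z^{(k)})\\
&+\sum_{a+b=k}\frac1b\res\Big(\frac K{(z-w)^2}+\frac{K^2}{(z-w)^3}\Big)P(z^{(a)},w^{(b)})\\
&+\sum_{a+b+c=k}\res\frac{K^2}{(z-w)^2}\Big(\frac1{c\,(w-v)^2}+\frac a{2bc\,(z-v)^2}\Big)P(z^{(a)},w^{(b)},v^{(c)}),
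\end{align*}
where $a,b,c\ge1$. Only the first term is present for $k=1$. Finally, for $j=rk-m$,
\[
J_j(P):=(-1)^{k-1}\Big(\frac1{k^2}-F_2\,e\Big)\,R_k\big((z_1^m+\dots+z_k^m)\,P\big).
\]

\paragraph{Theorem.}
\emph{For every smooth quasi-projective surface $X$, all vector bundles $V$ and $W$ as above, and all multiplicative classes $\phi$ and $\psi$,}
\[
\sum_{n\ge0}\phi(\sheaf T_n)\,\psi(W^{[n]})
=\exp\Big(\sum_{s\ge1}\frac1{s!}\sum_{j_1,\dots,j_s\ge1}q_\bj(\Theta_\bj)\Big)\vac,
\]
\emph{where}
\[
\Theta_\bj=J_{j_1}\cdots J_{j_s}\bigg(\prod_{i=1}^sY(\bz_i)\;\sum_\Gamma e^{b_1(\Gamma)}\prod_{\{i<i'\}\in\Gamma}\Big(B_{ii'}+\frac e2B_{ii'}^2\Big)\bigg)\in H^*(X,A).
\]
\emph{Here $\bz_1,\dots,\bz_s$ are successive groups of $k_1,\dots,k_s$ variables, $J_{j_i}$ acts on $\bz_i$, and}
\[
Y(\bz_i)=\prod_{z\in\bz_i}Y(z),\qquad B_{ii'}=\sum_{z\in\bz_i,\ w\in\bz_{i'}}B(z-w).
\]
\emph{The sum is over the connected simple graphs $\Gamma$ on $\{1,\dots,s\}$ with first Betti number $b_1(\Gamma)\le1$, and the last product is over the edges of $\Gamma$.}

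\medskip
Since $K^3=0$, each $\Theta_\bj$ is a finite sum of residues in at most $s+2$ variables. If $K=0$, then $s$ variables suffice. For $V=\sheaf O_X$ and $W=0$, the theorem is formula~\eqref{universal} with all coefficients made explicit. On the surface of~\cite{source} it takes the following form in arbitrary rank.

\paragraph{Corollary.}
\emph{Let $X$ be the total space of $\sheaf O_{\set P^1}(-2)$ and $h$ the class of a fibre. Let $g$ be the compositional inverse of $z/(f(z)f(-z))$, and put}
\[
\Omega(x,y):=\log\frac{g(x)-g(y)}{(x-y)\,f(g(x)-g(y))\,f(g(y)-g(x))}.
\]
\emph{Then}
\[
\sum_{n\ge0}\phi(\sheaf T_n)=\exp\Big(\sum_{j\ge1}q_j\big(a_j+b_j\,c_1(V)\big)+\sum_{j,j'\ge1}a_{j,j'}\,q_j(h)\,q_{j'}(h)\Big)\vac,
\]
\emph{where}
\begin{gather*}
a_j=\frac{(-1)^{k-1}\,r}{k\,(m+1)}\,[x^{rk}]\,g(x)^{m+1},\qquad
b_j=\frac{(-1)^{k-1}}k\,[x^{rk}]\,g(x)^m,\\
a_{j,j'}=\frac{(-1)^{k+k'}}{kk'}\,[x^{rk}y^{rk'}]\;g(x)^mg(y)^{m'}\Big(xy\,\frac{\partial^2\Omega}{\partial x\,\partial y}+\frac12\sum_{d\in\set Z}|d|\,x^dy^{-d}\Big).
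\end{gather*}

For $r=1$ we have $m=m'=0$. The series $g$ is odd, and $\Omega$ is even and vanishes on both axes. So the formulas become $\sum ka_kx^k=g$, $b_k=0$ and $\sum a_{k,l}x^ky^l=\Omega$. This is the main theorem of~\cite{source}.

The theorem and the corollary are proved in Section~4.

\section{Preliminaries}

\subsection{Notation}

\paragraph{Cohomology.}
All schemes are quasi-projective over $\set C$. For a commutative $\set Q$-algebra $\Lambda$, we write $H^*(S,\Lambda)=H^*(S,\set Q)\otimes\Lambda$ for singular cohomology. Classes of positive degree are nilpotent, so they can be substituted into power series. Evident pull-backs are omitted.

Let $\Delta\in H^4(X\times X,\set Q)$ be the class of the diagonal. The self-intersection formula and Grothendieck--Riemann--Roch give
\begin{equation}\label{diagonal}
\Delta^2=e\,\Delta,\qquad \ch(\sheaf O_\Delta)=\Delta\Big(1+\frac K2+\frac{2K^2-e}{12}\Big).
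\end{equation}

\paragraph{Laurent series.}
For $\bz=(z_1,\dots,z_k)$ let $\Lambda\{\bz\}:=\Lambda[[z_1,\dots,z_k]][(z_1\cdots z_k)^{-1}]$. This is a subring of $\Lambda((z_1))\cdots((z_k))$, the ring in which we invert the differences $z_a-z_b$. The argument of $J_{j_1}\cdots J_{j_s}$ in the theorem lies in $H^\ev(X,A)\{\bz_1\}\cdots\{\bz_s\}$.

We split $u\in\Lambda((z))$ as $u=u_-+u_+$, where $u_-$ is the principal part. Then
\begin{equation}\label{cauchy}
\res_w\frac{u(w)}{(z-w)^{d+1}}=\frac{(-1)^d}{d!}\,\frac{d^du_-}{dz^d}(z)\qquad(d\ge0).
\end{equation}

\paragraph{Characteristic series.}
For an invertible Laurent series $U$ and a class $\sheaf F\in K^0(S)$ put
\[
U_{\sheaf F}(z):=U(z)^{\rk\sheaf F}\exp\Big(\sum_{d\ge1}\ch_d(\sheaf F)\Big(-\frac d{dz}\Big)^d\log U(z)\Big).
\]
This is multiplicative in $U$ and in $\sheaf F$. For a vector bundle with Chern roots $\gamma_a$ it equals $\prod_aU(z-\gamma_a)$. For $U(z)=z$ we write $c_{\sheaf F}(z)$.

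\subsection{A combinatorial formula}

\paragraph{Lemma 1.}
\emph{Let $K,e\in\Lambda$ satisfy $K^3=Ke=e^2=0$. For every symmetric $P\in\Lambda\{z_1,\dots,z_k\}$,}
\[
\res\frac{P(z_1,\dots,z_k)}{\prod_{a=1}^{k-1}(z_a-z_{a+1}-K)}\prod_{a<b}\Big(1-\frac e{(z_a-z_b)^2}\Big)=R_k(P).
\]

\paragraph{Proof.}
Both sides are $\Lambda$-linear and involve only the homogeneous components of $P$ of degrees $-1$, $0$ and $1$. These are symmetric Laurent polynomials. By polarisation we may therefore assume that $P=y(z_1)\cdots y(z_k)$ with $y\in\set Q[z,z^{-1}]$. We multiply by $t^k$, sum over $k\ge1$, and work with power series in $t$. Put
\[
L:=\sum_{a\ge1}\frac{(ty)^a}a=-\log(1-ty),\qquad N:=\sum_{a\ge1}(ty)^a,\qquad M:=\sum_{a\ge1}a\,(ty)^a.
\]

\emph{The terms without $e$.}
Take the residues in the order $z_k,\dots,z_2$. By~\eqref{cauchy} the left hand side becomes $\res u$, where $u$ is determined by
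\[
u(z)=t\,y(z)\,\big(1+u_-(z-K)\big).
\]
Let $\sigma:=\log(1+u_-)$. Then $\sigma=\sigma_-$ and $\res\sigma=\res u$. Moreover
\[
\exp\sigma(z)-t\,y(z)\exp\sigma(z-K)=1-u_+(z).
\]
The logarithm of the right hand side has no principal part. Hence
\[
\sigma=\Big(\sum_{a\ge1}\frac{(ty)^a}a\exp\big(a\,\sigma(z-K)-a\,\sigma(z)\big)\Big)_-.
\]
Solving this equation by iteration gives $\sigma=\sigma_0+K\sigma_1+K^2\sigma_2$ with
\[
\sigma_0=L_-,\qquad\sigma_1=-(N\sigma_0')_-,\qquad
\sigma_2=\Big(\frac12N\sigma_0''-N\sigma_1'+\frac12M(\sigma_0')^2\Big)_-.
\]
Thus $\res\sigma_0=\res L$, and by~\eqref{cauchy},
\begin{align*}
\res\sigma_1&=\res\frac{N(z)L(w)}{(z-w)^2},\\
\res\sigma_2&=\res\frac{N(z)L(w)}{(z-w)^3}+\res\frac{N(z)N(w)L(v)}{(z-w)^2(w-v)^2}+\frac12\res\frac{M(z)L(w)L(v)}{(z-w)^2(z-v)^2}.
\end{align*}
The coefficients of $t^k$ are exactly the terms of $R_k(P)$ without $e$.

\emph{The term with $e$.}
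Here we may put $K=0$. Consider the operator
\[
\sheaf R\eta:=\eta_-+(ty\,\eta_-)_-+\big(ty\,(ty\,\eta_-)_-\big)_-+\cdots.
\]
The series $\sheaf R\eta$ is the unique $\zeta$ with $\zeta=\zeta_-$ and $((1-ty)\zeta-\eta)_-=0$. As $1-ty=\exp(-L_+)\exp(-L_-)$, it follows that
\[
\sheaf R\eta=\exp(L_-)\,\big(\exp(L_+)\,\eta\big)_-.
\]

The coefficient of $-e$ on the left hand side of the lemma is a sum over pairs $a<b$. Write $z=z_a$ and $w=z_b$. The residues in the variables before $z$, between $z$ and $w$, and after $w$ can be taken separately. Summed over the number of these variables, with one factor $t$ for each, they give respectively
\[
\exp L_+(z),\qquad\frac{\exp(L_-(z)+L_+(w))}{z-w},\qquad\exp L_-(w).
\]
Indeed, the second expression is the kernel of $\sheaf R$. The first is the kernel of the functional
\[
\eta\mapsto\res(\eta+ty\,\sheaf R\eta)=\res\sheaf R\eta=\res\big(\exp(L_+)\,\eta\big).
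\]
The third is $1+u_-(w)$ at $K=0$. We multiply these three expressions by the remaining factor $t^2y(z)y(w)/(z-w)^2$ and use $ty\exp L=N$. The coefficient of $-e$ is therefore
\[
\res\frac{N(z)N(w)}{(z-w)^3}=\frac12\res N_+N_-''=\frac14\res NN''=-\frac14\res\frac{t^2(y')^2}{(1-ty)^4},
\]
where we have integrated by parts. The coefficient of $t^k$ in this series is $-\frac{k^3-k}{24}\res y^{k-2}(y')^2$, as required. \qed

\subsection{Flags of subsheaves}

\paragraph{The tower.}
Let $S$ be a scheme and $x\colon S\to X$ a morphism. Let $\sheaf E$ be a coherent sheaf on $S\times X$, flat over $S$, with torsion-free fibres of rank $r$. Over any $S$-scheme, we write $\sheaf O_x$ for the structure sheaf of the graph of $x$. We write $\sheaf F|_x$ for the restriction of a sheaf $\sheaf F$ to this graph, and $\sheaf F_x$ for the $K$-theory class of the derived restriction. By~\eqref{diagonal} we have $\ch((\sheaf O_x)_x)=e$.

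Put $Z_0:=S$ and $\sheaf E^0:=\sheaf E$. For $i\ge1$ let $Z_i:=\set P(\sheaf E^{i-1}|_x)\to Z_{i-1}$ be the scheme of invertible quotients. Let $\sheaf L_i$ be the universal quotient and $\ell_i:=c_1(\sheaf L_i)$. Define $\sheaf E^i$ on $Z_i\times X$ by
\begin{equation}\label{hecke}
0\to\sheaf E^i\to\sheaf E^{i-1}\to\sheaf L_i\otimes\sheaf O_x\to0.
\end{equation}
It is again flat with torsion-free fibres. So $\pi\colon Z_k\to S$ is projective and parametrises flags of $k$ successive subsheaves of colength one at $x$.

\paragraph{The Gysin map.}
A torsion-free sheaf on $X$ has homological dimension at most one. Hence there is a resolution $0\to\sheaf A\to\sheaf B\to\sheaf E^{i-1}\to0$ by vector bundles, and it remains exact after base change. For $i\ge2$, the $\sheaf Tor$-sequence of the preceding step~\eqref{hecke} gives a map
\[
\sheaf L_{i-1}\otimes x^*\omega_X=\sheaf Tor_2(\sheaf L_{i-1}\otimes\sheaf O_x,\sheaf O_x)\longrightarrow\sheaf Tor_1(\sheaf E^{i-1},\sheaf O_x)=\ker(\sheaf A|_x\to\sheaf B|_x).
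\]
It is injective because $\sheaf Tor_2(\sheaf E^{i-2},\sheaf O_x)=0$. The same holds after every base change, so its image is a subbundle of $\sheaf A|_x$. Let $\sheaf A'$ be the quotient bundle. For $i=1$ put $\sheaf A':=\sheaf A|_x$.

In both cases $Z_i$ is the zero scheme of the tautological section of $(\sheaf A')^\vee(1)$ on $\set P(\sheaf B|_x)$. We multiply by the pull-back of the Thom class under this section, which is supported on $Z_i$, and integrate over the fibres of $\set P(\sheaf B|_x)$. This defines a map $H^*(Z_i)\to H^*(Z_{i-1})$. For a power series $P$ with coefficients in the cohomology of $Z_{i-1}$, the projective bundle formula shows that it sends
\begin{equation}\label{onestep}
P(\ell_i)\longmapsto\res\frac{P(z)\,c_{\sheaf A'}(z)}{c_{\sheaf B_x}(z)}.
\end{equation}
The map does not depend on the resolution. Indeed, any two resolutions are dominated by a third. If $\tilde{\sheaf B}\to\sheaf B$ is a surjection with kernel $\sheaf C$, then the additional equations form a section of $\sheaf C|_x^\vee(1)$, which cuts out $\set P(\sheaf B|_x)$ transversally in $\set P(\tilde{\sheaf B}|_x)$.

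Composing the $k$ steps gives the Gysin map $\pi_!\colon H^*(Z_k)\to H^{*-2(rk-1)}(S)$. It is $H^*(S)$-linear. By construction it is induced by a morphism
\[
R\pi_*\set Q\to\set Q[-2(rk-1)]
\]
in the derived category of sheaves on $S$, whose formation commutes with base change (see~\cite{fm} for this formalism).

\paragraph{Lemma 2.}
\emph{For every symmetric $P\in H^\ev(S,\Lambda)[[z_1,\dots,z_k]]$,}
\[
\pi_!P(\ell_1,\dots,\ell_k)=R_k\Big(P\Big/\prod_{a=1}^kc_{\sheaf E_x}(z_a)\Big),
\]
\emph{where $K$ and $e$ are pulled back along $x$.}

\paragraph{Proof.}
By~\eqref{hecke} we have $\ch(\sheaf E^{i-1}_x)=\ch(\sheaf E_x)-e\sum_{b<i}\exp\ell_b$. In the $i$-th step, therefore,
\[
\frac{c_{\sheaf A'}(z)}{c_{\sheaf B_x}(z)}=\frac1{c_{\sheaf E_x}(z)}\cdot\frac1{z-\ell_{i-1}-K}\cdot\prod_{b<i}\Big(1-\frac e{(z-\ell_b)^2}\Big),
\]
where the middle factor is omitted for $i=1$. Apply~\eqref{onestep} for $i=k,\dots,1$, calling the variables $z_1,\dots,z_k$ in this order. The result is the left hand side of Lemma~1 for $P/\prod_ac_{\sheaf E_x}(z_a)$. \qed

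\section{The cohomology of the Quot schemes}

\subsection{Annihilation operators}

\paragraph{The operators.}
Let $S'$ be a scheme. Form the tower for the sheaf $\sheaf E_n$ over $S=Q_n\times S'\times X$, with $x$ the last projection. The subsheaf $\sheaf E^k\subset V$ defines a morphism $\rho\colon Z_k\to Q_{n+k}\times S'$. For $j=rk-m$ we put
\begin{gather*}
D_j\colon H^*(Q_{n+k}\times S')\to H^{*-2j+2}(Q_n\times S'\times X),\\
D_j\beta:=\frac{(-1)^{k-1}}{k^2}\,\pi_!\big((\ell_1^m+\dots+\ell_k^m)\,\rho^*\beta\big).
\end{gather*}
A sequence $\bj=(j_1,\dots,j_s)$ has weight $\|\bj\|:=k_1+\dots+k_s$. It gives the operator
\[
D_\bj:=D_{j_s}\circ\dots\circ D_{j_1}\colon H^*(Q_{n+\|\bj\|})\to H^*(Q_n\times X^s),
\]
where the $i$-th factor $X$ belongs to $D_{j_i}$.

\paragraph{The map to the Fock space.}
The scheme $Q_0$ is a point. So for $\beta\in H^*(Q_n,\set Q)$ we can define
\begin{equation}\label{taylor}
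\sheaf N(\beta):=\sum_{s\ge0}\frac1{s!}\sum_{\substack{\bj=(j_1,\dots,j_s)\\\|\bj\|=n}}(q_{j_1}\cdots q_{j_s})(D_\bj\beta)\in\set F.
\end{equation}
This sum runs over all orderings, so we do not need the $D_j$ to commute.

\subsection{The Fock space description}

\paragraph{Proposition.}
\emph{The map $\sheaf N\colon\bigoplus_nH^*(Q_n,\set Q)\to\set F$ is an isomorphism preserving degree and weight. For $V=\sheaf O_X$ it is the identification of Grojnowski and Nakajima.}

\medskip
We use the following count of H.~Nakajima and K.~Yoshioka (\cite[Corollary~3.10]{ny}; see also \cite{motivic}). If $Q_n^\pt\subset Q_n$ is the subscheme of the quotients supported at one given point, then
\begin{equation}\label{punctual}
\sum_{n\ge0}\dim H^*(Q_n^\pt,\set Q)\,t^n=\prod_{k\ge1}(1-t^k)^{-r}.
\end{equation}

\paragraph{Reduction to stalks.}
Let $\kappa\colon Q_n\to X^{(n)}$ be the support map to the symmetric product. It is proper. For $\|\bj\|=n$, let $Z_\bj$ be the fibre product of the $s$ correspondences that define $D_\bj$. It is a succession of $s$ towers over $X^s$, and it has maps $\pi\colon Z_\bj\to X^s$ and $\rho\colon Z_\bj\to Q_n$. By base change,
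\[
D_\bj\beta=\pi_!(\mu\,\rho^*\beta),
\]
where $\mu$ is the product of the $s$ factors $(-1)^{k-1}k^{-2}\sum_a\ell_a^m$. We have $\kappa\rho=\nu_\bj\pi$ for the finite map $\nu_\bj(x_1,\dots,x_s):=\sum_ik_ix_i$. Hence $D_\bj$ is induced by the morphism
\[
R\kappa_*\set Q\longrightarrow R\kappa_*R\rho_*\set Q=\nu_{\bj*}R\pi_*\set Q\longrightarrow\nu_{\bj*}\set Q[-2d_\bj],\qquad d_\bj:=\sum_i(j_i-1).
\]
Consequently $\sheaf N$ is induced by a morphism from $R\kappa_*\set Q$ to
\[
\sheaf F_n:=\bigoplus_s\Big(\bigoplus_{\bj=(j_1,\dots,j_s),\ \|\bj\|=n}\nu_{\bj*}\set Q[-2d_\bj]\Big)_{\mathfrak S_s},
\]
where the index denotes coinvariants. By the Künneth formula, the hypercohomology of $\sheaf F_n$ is the part of $\set F$ of weight $n$. It thus suffices to show that this morphism is an isomorphism on each stalk.

\paragraph{The stalks.}
Let $\xi=\sum_an_ay_a$ with distinct points $y_a\in X$. By proper base change, the stalk of $R\kappa_*\set Q$ at $\xi$ is the cohomology of $\kappa^{-1}(\xi)=\prod_aQ^\pt_{n_a}$. The stalk of $\sheaf F_n$ has as a basis those monomials in commuting variables $t_{j,a}$ that have weight $n_a$ in the $t_{j,a}$ for each $a$. Here $t_{j,a}$ has weight $k$. There are $r$ values of $j$ for each $k$, so both stalks have the same dimension by~\eqref{punctual}. It remains to prove surjectivity.

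On $\kappa^{-1}(\xi)$ the bundle $\sheaf O_X^{[n]}$ splits according to the support into bundles $\sheaf H_a$ of rank $n_a$. Choose polynomials $p_a\in\set Q[z]$, and let
\[
\beta:=\prod_a\ \prod_{\gamma\text{ Chern root of }\sheaf H_a}p_a(\gamma).
\]
Consider the fibre of $Z_\bj$ over a point $(y_{a_1},\dots,y_{a_s})\in\nu_\bj^{-1}(\xi)$. There $\rho^*\beta$ is a product with one factor $p_{a_i}(\ell)$ for each step of the $i$-th tower. The points are fixed, so $K=e=0$. The derived restriction of a skyscraper sheaf to a point has class zero, so $c_{\sheaf E_x}(z)=z^r$ in every tower. By Lemma~2, applied $s$ times, the value of $\pi_!(\mu\,\rho^*\beta)$ at this point is $\prod_i\theta_{j_i}(p_{a_i})$, where
\[
\theta_j(p):=\frac{(-1)^{k-1}}{k^2}\,[z^{j-1}]\,p(z)^k.
\]
So the coefficient of $\prod t_{j,a}^{\,n_{j,a}}$ in the image of $\beta$ is $\prod\theta_j(p_a)^{n_{j,a}}/n_{j,a}!$.

Write $p=u_0+u_1z+\cdots$. Then $\theta_1(p)=u_0$, and for $j\ge2$,
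\[
\theta_j(p)=\frac{(-1)^{k-1}}k\,u_0^{k-1}u_{j-1}+(\text{a polynomial in }u_0,\dots,u_{j-2}).
\]
Hence the $\theta_j(p_a)$ are algebraically independent functions of the coefficients of the $p_a$. No non-zero linear form on the stalk of $\sheaf F_n$ can therefore vanish on the images of all the $\beta$. This proves the first assertion.

\paragraph{The case of the Hilbert scheme.}
Let $V=\sheaf O_X$. The Gysin construction gives a Borel--Moore class on $Z_k$ of complex dimension $2n+k+1$, which represents the correspondence $\pi_!\rho^*$. We push it forward to Nakajima's incidence variety of the triples $(\xi',\xi,x)$, where $\xi\subset\xi'$ have lengths $n$ and $n+k$ and differ only at $x$.

Let $U$ be the open subset on which $x\notin\xi$ and $\xi'$ is curvilinear at $x$. The punctual Hilbert scheme of length $a\ge1$ has dimension $a-1$, and the curvilinear subschemes are dense in it (\cite{briancon}). So $U$ has dimension $2n+k+1$, and its complement has smaller dimension. A curvilinear subscheme has a unique flag, so $Z_k$ maps bijectively onto $U$ over this subset. On the corresponding open subsets of the tower, $\sheaf E^{i-1}|_x$ has constant fibre dimension, namely $1$ for $i=1$ and $2$ for $i\ge2$. By induction the $Z_i$ are smooth of the expected dimension there, so the defining sections are transversal.

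Thus the push-forward is the fundamental class of the incidence variety, and $\pi_!\rho^*$ is the transpose of Nakajima's creation operator $q_k$. The commutation relation \cite[Theorem~8.13]{nakajima} states that the commutator of this transpose with $q_l(\alpha)$ is multiplication by $(-1)^{k-1}k\,\delta_{kl}\,\alpha$. As $m=0$, we have $D_k=\frac{(-1)^{k-1}}k\pi_!\rho^*$. In Nakajima's basis, $D_k$ is therefore the derivation with $q_l(\alpha)\mapsto\delta_{kl}\,\alpha$. Then~\eqref{taylor} is Taylor's formula, which proves the second assertion. \qed

\section{The proofs}

\subsection{Preparations}

Put $\Phi_n:=\phi(\sheaf T_n)\,\psi(W^{[n]})$ and
\[
Y_n(z):=\frac{\prod_b\tilde f(z+\tilde\gamma_b)}{G_{\sheaf E_n}(z)}\in H^\ev(Q_n\times X,A)((z)),
\]
so that $Y_0=Y$. On $Q_n\times X^s$, let $Y_{n,i}$ be the pull-back of $Y_n$ that uses the $i$-th factor $X$, and let $\Delta_{ii'}$ be the diagonal classes. The functional $J_{j_i}$ is formed with the classes $K$ and $e$ of the $i$-th factor.

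\paragraph{Lemma 3.}
\emph{For all $n\ge0$ and all $\bj=(j_1,\dots,j_s)$, we have in $H^*(Q_n\times X^s,A)$}
\begin{equation}\label{word}
D_\bj\,\Phi_{n+\|\bj\|}=\Phi_n\cdot J_{j_1}\cdots J_{j_s}\Big(\prod_iY_{n,i}(\bz_i)\prod_{i<i'}\exp(\Delta_{ii'}B_{ii'})\Big).
\end{equation}

\paragraph{Proof.}
We use induction on $s$, the case $s=0$ being trivial. Let $k=k_s$, and consider the tower over $Q_n\times X^{s-1}\times X$ that defines $D_{j_s}$. Put $\sheaf D:=\sum_a\sheaf L_a\otimes\sheaf O_x$. By~\eqref{hecke},
\[
\rho^*\sheaf E_{n+k}=\sheaf E_n-\sheaf D,\qquad
\rho^*W^{[n+k]}=W^{[n]}+\sum_aW_x\otimes\sheaf L_a
\]
in $K$-theory. Likewise, with $\sheaf E=\sheaf E_n$,
\begin{align*}
\rho^*\sheaf T_{n+k}-\sheaf T_n&=\chi(\sheaf E,\sheaf D)+\chi(\sheaf D,\sheaf E)-\chi(\sheaf D,\sheaf D)\\
&=\sum_a\big(\sheaf E_x^\vee\,\sheaf L_a+\sheaf E_x\,\sheaf L_a^{-1}\omega_X^{-1}\big)-\sum_{a,b}\sheaf L_a\sheaf L_b^{-1}\,(\sheaf O_x)_x\,\omega_X^{-1}.
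\end{align*}
The second line uses duality for the graph of $x$, which is regularly embedded in codimension two. The value of $\phi$ on the $a$-th summand of the first sum is $U_{\sheaf E_x}(\ell_a)$ for $U(z)=f(z)f(-z-K)=z/G(z)$. The last sum has Chern character $e\sum_{a,b}\exp(\ell_a-\ell_b)$. Hence
\begin{equation}\label{pullphi}
\rho^*\Phi_{n+k}=\Phi_n\,\Big(1-e\sum_{a,b}(\log f)''(\ell_a-\ell_b)\Big)\prod_a\big(c_{\sheaf E_x}Y_{n,s}\big)(\ell_a),
\end{equation}
where $c_{\sheaf E_x}Y_{n,s}$ is a power series.

By~\eqref{diagonal} and the definition of $B$, we have $G_{\sheaf L_a\otimes\sheaf O_\Delta}(z)=\exp(\Delta\,B(z-\ell_a))$. So for $i<s$,
\begin{equation}\label{pully}
\rho^*Y_{n+k,i}(z)=Y_{n,i}(z)\,\exp\Big(\Delta_{is}\sum_aB(z-\ell_a)\Big).
\end{equation}

Now apply $D_{j_s}$ to formula~\eqref{word} for $(j_1,\dots,j_{s-1})$ and $n+k$. The operator $D_{j_s}$ is $H^*(X^{s-1})$-linear and acts coefficientwise on Laurent series, so it commutes with $J_{j_1},\dots,J_{j_{s-1}}$. We insert~\eqref{pullphi} and~\eqref{pully}, and use Lemma~2 with $\Lambda=A\{\bz_1\}\cdots\{\bz_{s-1}\}$ and the variables $\bz_s$. The factors $c_{\sheaf E_x}$ cancel, and the exponentials in~\eqref{pully} become $\prod_{i<s}\exp(\Delta_{is}B_{is})$.

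Finally, $e\,R_k(P)=\frac ek\res P(z^{(k)})$ for every $P$. So the bracket in~\eqref{pullphi} may be replaced by its value $1-k^2F_2\,e$ at equal arguments. Together with the factor in the definition of $D_{j_s}$, this turns $R_k$ into $J_{j_s}$. \qed

\subsection{The proof of the theorem and the corollary}

\paragraph{The proof of the theorem.}
We use Lemma~3 for $n=0$. By~\eqref{diagonal} and $e^2=0$,
\[
\exp(\Delta_{ii'}B_{ii'})=1+\Delta_{ii'}\Big(B_{ii'}+\frac e2B_{ii'}^2\Big).
\]
Multiplying out gives a sum over all simple graphs on $\{1,\dots,s\}$.

Let $\Gamma$ be a connected component of such a graph, with vertex set $I$. The diagonals belonging to a spanning tree of $\Gamma$ meet transversally in the small diagonal of $X^I$, and each further edge contributes a factor $e$. So the product of the $\Delta_{ii'}$ over the edges of $\Gamma$ is $\delta^I_!(e^{b_1(\Gamma)})$. This vanishes for $b_1(\Gamma)\ge2$. By the projection formula, all other classes on the factors in $I$ may be restricted to the small diagonal. Different components involve different groups of variables. Therefore
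\[
D_\bj\,\Phi_{\|\bj\|}=\sum_{\{I_1,\dots,I_p\}}\ \prod_{a=1}^p\delta^{I_a}_!\big(\Theta_{\bj|I_a}\big),
\]
where the sum is over the set partitions of $\{1,\dots,s\}$ and $\bj|I$ is the subsequence indexed by $I$.

Put $C_s:=\sum_{j_1,\dots,j_s}q_\bj(\Theta_\bj)$. All classes involved have even degree, so~\eqref{taylor} and the exponential formula give
\[
\sum_{n\ge0}\sheaf N(\Phi_n)=\sum_{s\ge0}\frac1{s!}\sum_{\{I_1,\dots,I_p\}}\prod_{a=1}^pC_{|I_a|}=\exp\sum_{s\ge1}\frac{C_s}{s!}.
\]
Each weight receives only finitely many contributions. By the proposition, this is the theorem. \qed

\paragraph{The proof of the corollary.}
On this surface $H^*(X,\set Q)=\set Q[h]/(h^2)$, $K=e=0$ and $\delta^2_!1=-2\,h\otimes h$ (\cite{source}). For degree reasons $\delta^2_!h=0$, and $\delta^s_!=0$ for $s\ge3$. With $W=0$ we have
\[
J_j(P)=\frac{(-1)^{k-1}}{k^2}\res z^mP(z^{(k)}),\qquad Y=G^{-r}\Big(1+c_1(V)\,\frac{G'}G\Big),\qquad B=(\log G)''.
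\]
The substitution $z=g(x)$ gives
\begin{equation}\label{one}
\Theta_j=\frac{(-1)^{k-1}}{k^2}\res\frac{z^m}{G^{rk}}\Big(1+k\,c_1(V)\,\frac{G'}G\Big)=a_j+b_j\,c_1(V).
\end{equation}

Of $\Theta_{j,j'}$ only the component of degree zero contributes. It is
\begin{equation}\label{two}
\Theta^0_{j,j'}=\frac{(-1)^{k+k'}}{kk'}\res\frac{z^mw^{m'}\,(\log G)''(z-w)}{G(z)^{rk}\,G(w)^{rk'}}.
\end{equation}
Substitute $z=g(x)$ and $w=g(y)$. Since $G(g(x)-g(y))=(x-y)\exp\Omega$, we have
\[
-xy\,g'(x)\,g'(y)\,(\log G)''(g(x)-g(y))=xy\,\frac{\partial^2\Omega}{\partial x\,\partial y}+\sum_{d\ge1}d\,x^{-d}y^d.
\]
The terms with $s=2$ in the theorem add up to $-\sum_{j,j'}\Theta^0_{j,j'}\,q_j(h)q_{j'}(h)$. By the last formula, $-\frac12(\Theta^0_{j,j'}+\Theta^0_{j',j})$ is the stated value of $a_{j,j'}$. \qed

\section{Addendum}

\subsection{Moduli spaces of sheaves}

\paragraph{Framed sheaves.}
Let $M(r,n)$ be the moduli space of framed torsion-free sheaves of rank $r$ on $\set P^2$ with $c_2=n$. For $X=\set C^2$ and $V=\sheaf O^{\oplus r}$, the scheme $Q_n$ lies in $M(r,n)$, and the tangent bundle $-\chi(\sheaf E,\sheaf E(-1))$ restricts to $\sheaf T_n$. Restriction to $Q_n^\pt$ is an isomorphism in cohomology. This holds for $M(r,n)$ by \cite[\S3]{ny}, and for $Q_n$ by the proof of the proposition. As $\delta^s_!=0$ for $s\ge2$, we obtain
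\[
\sum_{n\ge0}\phi(M(r,n))=\exp\Big(\sum_{j\ge1}a_j\,q_j(1)\Big)\vac
\]
with the $a_j$ of the corollary. The case $r=1$ is due to~\cite{universal}.

\paragraph{Stable sheaves.}
Let $X$ be projective with an ample class $H$, and fix $r\ge1$ and $c_1$ with $\gcd(r,c_1\cdot H)=1$. Let $M_n$ be the moduli space of slope-stable sheaves with these invariants and $c_2=n$. It is projective and has a universal sheaf $\sheaf E_n$ (\cite[\S4.6]{hl}). We do not assume that it is smooth. Its virtual tangent bundle equals $\sheaf T_n:=-\chi(\sheaf E_n,\sheaf E_n)$ up to a trivial summand.

A subsheaf of finite colength in a slope-stable sheaf is slope-stable. So the tower over $M_n\times X$ maps to $M_{n+k}$, and the operators $D_{rk}=\frac{(-1)^{k-1}}k\pi_!\rho^*$ are defined as before. They are the flag versions (\cite{negut}) of the annihilation operators of V.~Baranovsky (\cite{baranovsky}).

\paragraph{Theorem.}
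\emph{For all $k_1,\dots,k_s\ge1$, we have in $H^*(M_n\times X^s,A)$}
\[
D_{rk_s}\cdots D_{rk_1}\,\phi(\sheaf T_{n+k_1+\dots+k_s})
=\phi(\sheaf T_n)\cdot J_{rk_1}\cdots J_{rk_s}\bigg(\frac{\prod_{i<i'}\exp(\Delta_{ii'}B_{ii'})}{\prod_i\prod_{z\in\bz_i}G_{\sheaf E_n,i}(z)}\bigg),
\]
\emph{where $G_{\sheaf E_n,i}$ is the pull-back of $G_{\sheaf E_n}$ that uses the $i$-th factor $X$.}

\paragraph{Proof.}
The proof of Lemma~3 applies with $W=0$ and one change: $\rho^*\sheaf E_{n+k}$ agrees with $\sheaf E^k$ only up to a line bundle from $Z_k$. This twist does not affect $\sheaf T_{n+k}$. In the series $G_{\sheaf E}$ it shifts all variables by the same nilpotent class. As all $m_i$ vanish, the other factors under the residues depend only on differences of the variables. So the shift changes the integrand by derivatives, whose residues are zero. \qed

\medskip
Unlike the theorem for Quot schemes, this formula does not determine $\phi(\sheaf T_n)$ completely. It determines it, from data on the moduli spaces with smaller $c_2$, up to a class that is annihilated by all $D_{rk}$.

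\subsection{Calculations}

\paragraph{The Chern character.}
Let $X$ be as in the corollary. Take $f=1+\epsilon\,(\exp z-1)$ with $\epsilon^2=0$, so that $G=z\,(1-2\epsilon\,(\cosh z-1))$. We extract the coefficient of $\epsilon$ in~\eqref{one} and~\eqref{two} and add the rank $2rn$. This gives
\[
\sum_{n\ge0}\ch(\sheaf T_n)=\Big(\sum_jq_j\big(a_j+b_jc_1(V)\big)+\sum_{j,j'}a_{j,j'}\,q_j(h)q_{j'}(h)\Big)\exp(q_1(1))\vac,
\]
where now
\begin{gather*}
a_j=\frac{(-1)^{k-1}\,2r}{k\,(j-1)!}\quad(j\text{ odd}),\qquad
b_j=\frac{(-1)^{k-1}\,2m}{k\,j!}\quad(j\text{ even}),\\
a_{j,j'}=\frac{(-1)^{k+k'}}{kk'}\Big(\frac{r\,(kj'+k'j)}{(j+j')!}-\frac{2\,(-1)^j}{(j-1)!\,(j'-1)!}\Big)\quad(j+j'\text{ even}),
\end{gather*}
and all other coefficients vanish. For $r=1$ this is the corollary of~\cite{source}.

\paragraph{The total Chern class.}
For $f=1+z$, formula~\eqref{one} gives
\[
a_j=\frac{(-1)^{k-1+i}}{k^2}\binom{rk}i\qquad\text{for }j=2i+1,
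\]
and $a_j=0$ for even $j$. This determines the total Chern class of all $M(r,n)$. For $r=1$ it is Boissière's formula with Catalan numbers (\cite{boissiere}).

\paragraph{A comparison.}
The terms with $K$ and $e$ can be tested in rank one. For $V=\sheaf O_X$, $W=\sheaf O_X^{\oplus2}$, $\phi=1$ and $\psi=c$ we have $Y=(1+z)^2/z$, and the theorem yields
\[
\begin{array}{|c|l|}
\hline
\bj&\Theta_\bj\\
\hline
(2)&-\frac12(2+K)\\
(3)&\frac13(5+6K+2K^2-e)\\
(4)&-\frac14(14+29K+22K^2-10e)\\
(2,1)&2+K\\
(2,2)&-\frac12(9+10K+3K^2-e)\\
\hline
\end{array}
\]
These values agree with the computer calculations in~\cite{generating}, where the last entry appears with its symmetry factor $\frac12$.

\begin{thebibliography}{99}

\bibitem{baranovsky}
Baranovsky, V.
\emph{Moduli of sheaves on surfaces and action of the oscillator algebra.}
J.~Differential Geom.~55, 193--227 (2000).

\bibitem{baxter}
Baxter, G.
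\emph{An analytic problem whose solution follows from a simple algebraic identity.}
Pacific J.~Math.~10, 731--742 (1960).

\bibitem{boissiere}
Boissière, S.
\emph{Chern classes of the tangent bundle on the Hilbert scheme of points on the affine plane.}
J.~Algebraic Geom.~14, 761--787 (2005).

\bibitem{universal}
Boissière, S.; Nieper-Wißkirchen, M.
\emph{Universal formulas for characteristic classes on the Hilbert schemes of points on surfaces.}
arXiv:math/0507470.

\bibitem{generating}
Boissière, S.; Nieper-Wißkirchen, M.
\emph{Generating series in the cohomology of Hilbert schemes of points on surfaces.}
arXiv:math/0610837.

\bibitem{briancon}
Briançon, J.
\emph{Description de $\mathrm{Hilb}^n\,\set C\{x,y\}$.}
Invent.~Math.~41, 45--89 (1977).

\bibitem{douady}
de Cataldo, M.~A.; Migliorini, L.
\emph{The Douady space of a complex surface.}
Adv.~Math.~151, 283--312 (2000).

\bibitem{egl}
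Ellingsrud, G.; Göttsche, L.; Lehn, M.
\emph{On the cobordism class of the Hilbert scheme of a surface.}
J.~Algebraic Geom.~10, 81--100 (2001).

\bibitem{fm}
Fulton, W.; MacPherson, R.
\emph{Categorical framework for the study of singular spaces.}
Mem.~Amer.~Math.~Soc.~31, No.~243 (1981).

\bibitem{grojnowski}
Grojnowski, I.
\emph{Instantons and affine algebras I: The Hilbert scheme and vertex operators.}
Math.~Res.~Lett.~3, 275--291 (1996).

\bibitem{hl}
Huybrechts, D.; Lehn, M.
\emph{The geometry of moduli spaces of sheaves.} 2nd ed.
Cambridge University Press (2010).

\bibitem{purity}
Jindal, S.; Kaushik, A.; Monavari, S.; Ricolfi, A.~T.; Schlegel Mejia, S.
\emph{Purity and Quot schemes on surfaces.}
arXiv:2611.37716.

\bibitem{lishi}
Li, W.-P.; Shi, Z.
\emph{The canonical class and Chern character operators on Hilbert schemes of points.}
arXiv:2610.14491.

\bibitem{curves}
Marian, A.; Neguț, A.
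\emph{The cohomology of the Quot scheme on a smooth curve as a Yangian representation.}
arXiv:2307.13671.

\bibitem{mauliknegut}
Maulik, D.; Neguț, A.
\emph{Lehn's formula in Chow and conjectures of Beauville and Voisin.}
arXiv:1904.05262.

\bibitem{mmsv}
Mellit, A.; Minets, A.; Schiffmann, O.; Vasserot, E.
\emph{Coherent sheaves on surfaces, COHAs and deformed $W_{1+\infty}$-algebras.}
arXiv:2311.13415.

\bibitem{motivic}
Mozgovoy, S.
\emph{Motivic classes of Quot-schemes on surfaces.}
arXiv:1911.07561.

\bibitem{qzeta}
Mozgovoy, S.
\emph{Integrals over Hilbert schemes and multiple $q$-zeta values.}
arXiv:2611.16768.

\bibitem{nakajima}
Nakajima, H.
\emph{Lectures on Hilbert schemes of points on surfaces.}
University Lecture Series~18, American Mathematical Society (1999).

\bibitem{ny}
Nakajima, H.; Yoshioka, K.
\emph{Lectures on instanton counting.}
arXiv:math/0311058.

\bibitem{negut}
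Neguț, A.
\emph{Hecke correspondences for smooth moduli spaces of sheaves.}
Publ.~Math.~IHÉS~135, 337--418 (2022).

\bibitem{ns}
Nekrasov, N.; Shatashvili, S.
\emph{Quantization of integrable systems and four dimensional gauge theories.}
arXiv:0908.4052.

\bibitem{source}
Nieper-Wißkirchen, M.
\emph{Equivariant cohomology, symmetric functions and the Hilbert scheme of points on the total space of the invertible sheaf $\sheaf O_{\set P^1}(-2)$ over the projective line.}
arXiv preprint (October 2006).

\bibitem{noncompact}
Nieper-Wißkirchen, M.
\emph{Characteristic classes of the Hilbert schemes of points on non-compact simply-connected surfaces.}
arXiv:0707.3268.

\bibitem{op}
Oprea, D.; Pandharipande, R.
\emph{Quot schemes of curves and surfaces: virtual classes, integrals, Euler characteristics.}
Geom.~Topol.~25, 3425--3505 (2021).

\end{thebibliography}
\end{document}
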